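\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\sdim}{sdim}

\title{Subshifts with sparse traces in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salo proved that an almost minimal $\Z^2$-subshift whose rows have finite support is generated by a finite point, a highway or a cluster fractal. We extend this to every dimension and codimension: if an almost minimal $\Z^d$-subshift is sparse along a subspace of codimension $c$, then its supports either have asymptotic dimension less than $c$ or are thickened Lipschitz graphs. The dichotomy holds on any finitely generated group, for traces on a normal subgroup whose quotient is quasi-isometric to a connected Lie group. We also determine exactly when the original trichotomy holds. As corollaries, we obtain restrictions on sparse SFTs and a rigidity theorem for regular maps, and we answer a question of Banakh, Chervak and Lyaskovska.
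\end{abstract}

\section{Introduction}

The trace of a subshift on a subgroup is obtained by restricting all configurations to that subgroup. It is \emph{sparse} if all its points have finite support. Pavlov and Schraudner \cite{PS} showed that a nontrivial $\Z^2$-subshift of finite type (SFT) never has a sparse horizontal trace.

Salo \cite{Salo} derived this fact, and several nilpotency results for cellular automata, from a structure theorem. A subshift is \emph{almost minimal} if it contains the zero configuration and some other one, and every nonzero configuration has a dense orbit. Every nontrivial subshift with sparse rows has such a subsystem. By \cite[Theorem~1.2]{Salo}, an almost minimal $\Z^2$-subshift with sparse rows is the orbit closure of a finite point, a \emph{highway} (a uniformly recurrent path), or a \emph{cluster fractal} (a hierarchy of finite islands).

New phenomena appear in dimension three, where Salo and T\"orm\"a \cite{ST} recently built a nontrivial SFT with at most two nonzero symbols in each column. The planar proof rests on paths that cross every row, and it says nothing about such examples. We are not aware of an earlier structure theorem that covers them. We prove one here, in terms of the asymptotic dimension of the supports.

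\subsection{The main theorem}

Write $\sdim X$ for the asymptotic dimension of the supports of the configurations of $X$ (see Section~\ref{sec:def} for all definitions). A $\Z^d$-subshift is \emph{sparse along} a linear subspace $V\subset\R^d$ if every support meets every bounded neighborhood of $V$ in a finite set. For rational $V$, this says that the trace on $V\cap\Z^d$ is sparse.

\begin{theorem}\label{thm:Zd}
Let $X$ be an almost minimal $\Z^d$-subshift that is sparse along a subspace $V$ of codimension $c\ge1$. Then exactly one of the following holds:
\begin{enumerate}
\item $X$ is the orbit closure of a finite point,
\item $X$ is the orbit closure of a cluster fractal,
\item $1\le\sdim X\le c-1$, or
\item $\sdim X=c$, and every nonempty support is at finite Hausdorff distance from the graph of a Lipschitz map $V^\perp\to V$.
\end{enumerate}
If $c=1$, the third case is void, and in the fourth $X$ is the orbit closure of a highway.
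\end{theorem}

Salo's theorem is the case $d=2$, $c=1$. For $d=3$ and $c=2$, we get that an almost minimal subshift with sparse columns is either at most one-dimensional or a single Lipschitz surface of bounded thickness.

Theorem~\ref{thm:Zd} comes from a result on arbitrary finitely generated groups $G$. Let $Q$ be a finitely generated group or a connected Lie group. We say $Q$ is \emph{of Lie type} if it is unbounded and quasi-isometric to a connected Lie group. This includes infinite virtually polycyclic groups \cite[Theorem~4.28]{Rag} and fundamental groups of closed hyperbolic manifolds. Given a homomorphism $\pi:G\to Q$, a $G$-subshift is \emph{$\pi$-sparse} if every support meets the preimage of every bounded set in a finite set. For a quotient map $G\to G/H$, this says that the $H$-trace is sparse. A \emph{membrane} is a set $S\subset G$ such that $\pi|_S:S\to Q$ is a quasi-isometry. Our main result is the following.

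\begin{theorem}\label{thm:main}
Let $Q$ be of Lie type with $\asdim Q=c$, let $\pi:G\to Q$ be a homomorphism, and let $X$ be an almost minimal $\pi$-sparse $G$-subshift. Then exactly one of the following holds:
\begin{itemize}
\item $\sdim X\le c-1$, or
\item the support of every nonzero configuration of $X$ is a membrane.
\end{itemize}
\end{theorem}

Without almost minimality, a membrane can still be extracted.

\begin{theorem}\label{thm:extract}
Let $Q,c,\pi$ be as above and let $X$ be any $\pi$-sparse $G$-subshift. Then $\sdim X\le c$, with equality if and only if some support contains a membrane.
\end{theorem}

For the original trichotomy we find the weakest possible hypothesis and the exact range. A map $f$ from a metric space to $\Z$ is \emph{regular} if its fibers have bounded size and $|f(u)-f(v)|$ is bounded in terms of $d(u,v)$. No compatibility with the group structure is required.

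\begin{theorem}\label{thm:iff}
An almost minimal $G$-subshift is the orbit closure of a finite point, a highway or a cluster fractal if and only if the support of some nonzero configuration admits a regular map to $\Z$.
\end{theorem}

\begin{theorem}\label{thm:range}
Let $H$ be an infinite normal subgroup of $G$. Then $G/H$ is virtually cyclic if and only if every almost minimal $G$-subshift with a sparse $H$-trace is the orbit closure of a finite point, a highway or a cluster fractal.
\end{theorem}

The proofs replace paths by sets that \emph{span} a ball of $Q$. This is a Hex-like condition (compare \cite{Gale}), and a coarse form of the essential maps of dimension theory. We first show that if large balls are never spanned, then the dimension is less than $c$. Otherwise, we take as many far-apart spanning sets as possible, as Salo does with parallel paths. Maximality makes the spanning pieces near one of these sets locally unique, so they fit together into a Lipschitz section of $\pi$. Almost minimality then forces the whole support to stay near the section.

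There is a topological precedent. Bonk and Kleiner \cite{BK} proved that a continuous map of bounded multiplicity into $\R^n$, defined on a compact metric space whose nonempty open sets have dimension at least $n$, is a covering over a dense open part of its image. Section~\ref{sec:labelings} can be read as a large-scale analogue.

\subsection{Corollaries}

The following are proved in Section~\ref{sec:cor}.

\begin{corollary}\label{cor:SFT}
Let $X$ be a $\Z^d$-SFT that contains a nonzero configuration and is sparse along a nonzero subspace of codimension $c\ge1$. Then $X$ has almost minimal subsystems, and each such subsystem $Y$ satisfies $1\le\sdim Y\le c-1$.
\end{corollary}

For $c=1$ the range is empty, which recovers the result of \cite{PS} mentioned above. For $c=2$, it shows that all almost minimal subsystems of the SFT of \cite{ST}, and of any other $\Z^3$-SFT with sparse columns, are exactly one-dimensional.

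Two further corollaries do not involve subshifts. A set $A\subset Q$ is \emph{small} if no bounded neighborhood of $A$ contains arbitrarily large balls.

\begin{corollary}\label{cor:small}
If $Q$ is of Lie type, then $A\subset Q$ is small if and only if $\asdim A<\asdim Q$.
\end{corollary}

Banakh, Chervak and Lyaskovska \cite{BCL} proved this for $\R^n$, and asked whether it holds for connected Lie groups and for polycyclic groups. Both answers are thus positive.

\begin{corollary}\label{cor:regular}
Let $\Gamma$ be a connected, locally finite, quasi-transitive graph with a regular map to a group $Q$ of Lie type. If $\asdim\Gamma\ge\asdim Q$, then $\Gamma$ is quasi-isometric to $Q$.
\end{corollary}

Mackay, MacManus and Spriano \cite[Theorem~4.1]{MMS} proved this when the target is the hyperbolic plane and $\Gamma$ is coarsely simply connected, drawing on the methods of \cite{BK}.

\subsection{Constructions}

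In Section~\ref{sec:ex} we construct the subshifts needed for Theorem~\ref{thm:range}. We also show that all cases of Theorem~\ref{thm:Zd} occur, and that Theorem~\ref{thm:main} fails for free groups $Q$. We do not determine every $Q$ for which Theorem~\ref{thm:main} holds, and we do not subdivide the third case of Theorem~\ref{thm:Zd}.

\section{Definitions}\label{sec:def}

Finitely generated groups carry left-invariant word metrics, and connected Lie groups carry left-invariant Riemannian metrics. The homomorphism $\pi:G\to Q$ is then Lipschitz. We write $B_n(y)$ for the closed ball and $N_n(A)=\bigcup_{a\in A}B_n(a)$. Two sets are \emph{more than $L$ apart} if every point of one is at distance greater than $L$ from every point of the other.

For $r\ge1$, a set is \emph{$r$-connected} if any two of its points are joined by a finite sequence in the set with steps of length at most $r$. Its \emph{$r$-components} are its maximal $r$-connected subsets. A metric space is \emph{$(k,r,D)$-colorable} if it can be colored with $k$ colors so that every monochromatic $r$-connected set has diameter at most $D$. For $k=0$ this means that the space is empty. By compactness, a space is $(k,r,D)$-colorable if all its finite subsets are. The \emph{asymptotic dimension} $\asdim S$ is the least $k$ such that for every $r$ there is $D$ for which $S$ is $(k+1,r,D)$-colorable.

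A map $f$ between metric spaces is \emph{controlled} if there is a function $\rho$ such that $d(u,v)\le r$ implies $d(f(u),f(v))\le\rho(r)$. A controlled map is \emph{regular} if the preimages of unit balls have uniformly bounded cardinality. It is a \emph{coarse equivalence} if a bounded neighborhood of its image is the whole target and $d(u,v)$ is bounded in terms of $d(f(u),f(v))$. Coarse equivalences preserve asymptotic dimension.

A metric space $S$ is \emph{repetitive} if for all $u_*\in S$ and $t$ there is $h$ such that, within distance $h$ of any point, there is a point $u$ with an isometry from $B_t(u_*)$ onto $B_t(u)$ taking $u_*$ to $u$.

The alphabet $\Sigma$ is finite and contains $0$. The group $G$ acts on $\Sigma^G$ by $(gx)_u=x_{g^{-1}u}$, and a \emph{subshift} is a closed invariant subset. The \emph{support} of $x$ is $\supp x=\{u: x_u\ne0\}$, and $x$ is a \emph{finite point} if its support is finite. We let $\sdim X$ be the least $k$ such that for every $r$ there is $D$ for which all supports of configurations of $X$ are $(k+1,r,D)$-colorable. Families of subsets of $G$ get the topology of $\{0,1\}^G$.

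\begin{definition}
An \emph{$r$-cluster} of $x$ is the restriction of $x$ to an $r$-component of its support. A nonzero $x$ is a \emph{cluster fractal} if there are integers $r_1<r_2<\cdots$ such that for every $i$:
\begin{itemize}
\item the $r_i$-clusters are finite, and there are finitely many up to translation;
\item each $r_{i+1}$-cluster consists of at least two $r_i$-clusters, and among these is a translate of every $r_i$-cluster of $x$.
\end{itemize}
\end{definition}

\begin{definition}
A configuration $x$ is a \emph{highway} if there is a coarse equivalence $p$ from $\Z$ onto $\supp x$ such that the sequence $(p(i)^{-1}p(i+1),x_{p(i)})_{i\in\Z}$ is uniformly recurrent.
\end{definition}

These are the definitions of \cite{Salo}, written without the zero padding of clusters and without a preferred direction. Salo's highways are also required to ascend. We recover this in the proof of Theorem~\ref{thm:Zd}.

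\section{Almost minimality and traces}

Let $X$ be almost minimal. The configurations that are nonzero at the identity form a compact set, which is covered by the translates of any nonempty cylinder. Hence:
\begin{itemize}
\item[(R)] For each finite pattern occurring in $X$ there is $h$ such that the pattern occurs inside the $h$-ball around every nonzero cell of every configuration.
\end{itemize}
In particular, every nonempty support is repetitive and has asymptotic dimension $\sdim X$. The lemmas of this section adapt arguments of \cite[Sections~3--5]{Salo} to groups.

\begin{lemma}\label{lem:exists}
Suppose some bounded subset of $Q$ has infinite $\pi$-preimage. Then every $\pi$-sparse subshift containing a nonzero configuration has an almost minimal subsystem.
\end{lemma}

\begin{proof}
Take distinct $h_1,h_2,\ldots\in G$ with bounded image in $Q$. For fixed $u$, the cells $h_ku$ also have bounded image, so $h_k^{-1}x$ tends to the zero configuration for every $x$. Thus all nonempty subsystems contain it. By compactness and Zorn's lemma, some subsystem is minimal among those containing a configuration that is nonzero at the identity. This subsystem is almost minimal.
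\end{proof}

\begin{lemma}\label{lem:light}
Let $X$ be $\pi$-sparse. For all $r$ and $n$, there is a bound on the diameters of the $r$-connected subsets of supports whose $\pi$-images have diameter at most $n$.
\end{lemma}

\begin{proof}
Otherwise, translate arbitrarily large such sets to contain $1$. For each $k$, all large enough ones meet the finite set $\{u: kr\le d(1,u)<(k+1)r\}$. A limit configuration then has infinitely many nonzero cells in $\pi^{-1}(B_n(1))$.
\end{proof}

\begin{lemma}\label{lem:marker}
Let $\Y$ be a closed translation-invariant family of subsets of $G$, not all empty, each meeting the preimage of every bounded subset of $Q$ in a finite set. Then there is a finite set $W\ni1$, contained in a member of $\Y$, such that for every $n$,
\[ \sup_{S\in\Y,\ q\in Q}\ |\{g: gW\subset S,\ \pi(g)\in B_n(q)\}|<\infty. \]
\end{lemma}

\begin{proof}
Consider the finite sets $W$ with $1\in W\subset\pi^{-1}(B_2(1))$ that lie in a member of $\Y$. They have no infinite strictly increasing chain, since by compactness its union would lie in a member. Take a maximal one. If $gW,g'W\subset S$ and $d(\pi(g),\pi(g'))\le2$, then $W\cup\{g^{-1}g'\}\subset g^{-1}S$, so $g^{-1}g'\in W$. Thus there are at most $|W|$ such $g$ over any unit ball. Finally, every $n$-ball of $Q$ is covered by boundedly many unit balls.
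\end{proof}

\begin{lemma}\label{lem:uniform}
If $X$ is almost minimal and $\pi$-sparse, then $\pi$ is regular on every support.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:marker} to the family of supports. By (R), every point of a support $S$ is within a fixed distance of some $g$ with $gW\subset S$. As $\pi$ is Lipschitz and $G$ has finite balls, the claim follows.
\end{proof}

\begin{lemma}\label{lem:zero}
An almost minimal subshift $X$ has $\sdim X=0$ if and only if it is the orbit closure of a finite point or a cluster fractal.
\end{lemma}

\begin{proof}
Dimension zero means that for each $r$ the $r$-clusters have bounded diameter, which gives one direction. Conversely, let $\sdim X=0$ and let $x\in X$ have infinite support. For each $r$ there are finitely many $r$-clusters up to translation. Given $r_i$, take a finite pattern of $x$ showing every type of $r_i$-cluster and at least two distinct $r_i$-clusters, all with their $r_i$-neighborhoods. By (R), for large $r_{i+1}$ it occurs in the $r_{i+1}$-ball around every nonzero cell. So $x$ is a cluster fractal.
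\end{proof}

\begin{lemma}\label{lem:highway}
If $X$ is almost minimal and $\supp x$ is coarsely equivalent to $\Z$ for some $x\in X$, then $X$ is the orbit closure of a highway.
\end{lemma}

\begin{proof}
A coarse equivalence $\supp x\to\Z$ has fibers of bounded size, and its image has bounded gaps. Listing the support in nondecreasing order of values gives a bijective coarse equivalence $p:\Z\to\supp x$. The sequence $(p(i)^{-1}p(i+1),x_{p(i)})_i$ has a finite alphabet, so its shifts by suitable $i_k$ converge to a uniformly recurrent sequence. The paths $p_k(i)=p(i_k)^{-1}p(i_k+i)$ then converge to a path $p'$. For every $r$ there is $m$, independent of $k$, such that $p_k(i)\in B_r(1)$ implies $|i|\le m$. Hence $p(i_k)^{-1}x$ converges to a configuration whose support is exactly the range of $p'$. It is a highway, and its orbit is dense.
\end{proof}

\section{Labelings and sections}\label{sec:labelings}

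\subsection{Triangular groups}

A \emph{triangular group} is a simply connected Lie group whose Lie algebra has a complete flag of ideals. We use two published facts.
\begin{itemize}
\item Every connected Lie group is quasi-isometric to a triangular group \cite[Lemma~6.7]{Cor}.
\item The asymptotic dimension of a simply connected solvable Lie group equals its dimension as a manifold \cite{CG} (see also \cite{HP}).
\end{itemize}
So if $Q$ is of Lie type with $\asdim Q=c$, then there is a quasi-isometry $\kappa:Q\to T$, where $T$ is triangular of dimension $c\ge1$. We fix $T$ and $\kappa$. For Theorem~\ref{thm:Zd} only $T=\R^c$ is needed.

There are closed, simply connected normal subgroups
\[ T=T_0>T_1>\cdots>T_c=\{1\} \]
and continuous surjective homomorphisms $\chi_i:T_{i-1}\to\R$ with kernel $T_i$. A bounded neighborhood of $T_j$ is coarsely equivalent to $T_j$, so it has asymptotic dimension $c-j$. For $1\le i\le c$ put
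\[ P_{i}=\{p\in T_{i-1}:\chi_i(p)\ge0\},\qquad P_{-i}=\{p\in T_{i-1}:\chi_i(p)\le0\}. \]
In $\R^c$ these are the sets $\{t: t_1=\cdots=t_{i-1}=0,\ \pm t_i\ge0\}$.

\begin{lemma}
\begin{itemize}
\item[(T1)] $N_a(yP_\ell)\subset N_{a+d(y,z)}(zP_\ell)$ for all $a,\ell$ and $y,z\in T$.
\item[(T2)] For every $a$ there is $a^+\ge a$ such that $N_a(yP_i)\cap N_a(yP_{-i})\subset N_{a^+}(yT_i)$ for all $y$ and $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $T$ is connected, conjugation acts on $T_{i-1}/T_i\cong\R$ by positive scalars. So $P_\ell$ is invariant under conjugation, and $zP_\ell=yP_\ell g$ for $g=y^{-1}z$. Right multiplication by $g$ moves every point by $d(y,z)$, which gives (T1).

For (T2), take $y=1$. If $p\in P_i$ and $p'\in P_{-i}$ are within distance $2a$, then $0\le\chi_i(p)\le\chi_i(p'^{-1}p)$. The right side is bounded, because $T_{i-1}\cap B_{2a}(1)$ is compact. So $p$ is at a bounded distance from $T_i$.
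\end{proof}

Given $n,\delta\ge0$, define
\begin{equation}\label{eq:a}
a_0=n,\qquad a_i=(a_{i-1}+\delta)^+\quad(1\le i\le c).
\end{equation}
Suppose $q\notin N_{a_i}(T_i)$ for some $i$, and take the least such $i$. Then $i\ge1$, and $q\in N_{a_{i-1}}(P_\ell)$ for some $\ell\in\{i,-i\}$. By (T2), $q\notin N_{a_{i-1}+\delta}(P_{-\ell})$. We call $\ell$ the \emph{default label} of $q$. It has the following property.
\begin{itemize}
\item[(D)] If $q$ has default label $\ell$ and $d(q,q')\le\delta$, then $q'\notin N_n(P_{-\ell})$, and $q'$ does not have default label $-\ell$.
\end{itemize}

\subsection{Labelings}

Fix functions $\rho$ and $\Delta$. A \emph{space over $T$} is a metric space $S$ with finite balls, together with a map $f:S\to T$ such that
\begin{itemize}
\item $d(u,v)\le r$ implies $d(f(u),f(v))\le\rho(r)$, and
\item an $r$-connected set whose image has diameter at most $n$ has diameter at most $\Delta(r,n)$.
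\end{itemize}
Subsets of spaces over $T$ are again spaces over $T$. Every regular map satisfies these conditions for some $\rho,\Delta$, since a set with small image then has few points. Constants below may depend on $T,\rho,\Delta$, but never on the individual space.

The following observation is standard; compare \cite{BST}.

\begin{lemma}\label{lem:pull}
Let $Z\subset T$ have $\asdim Z\le k$. For every $r$ there is $D$ such that $f^{-1}(yZ)$ is $(k+1,r,D)$-colorable, for every $y\in T$ and every space over $T$.
\end{lemma}

\begin{proof}
Pull back a translate of a $(k+1,\max(1,\rho(r)),n)$-coloring of $Z$, and take $D=\Delta(r,n)$.
\end{proof}

\begin{definition}
Let $A$ be a space over $T$ and $y\in T$. An \emph{$(r,n)$-labeling of $A$ at $y$} is a map $\lambda:A\to\{\pm1,\ldots,\pm c\}$ such that
\begin{itemize}
\item $f(u)\in N_n(yP_{\lambda(u)})$ for all $u\in A$, and
\item $\lambda(u)\ne-\lambda(v)$ whenever $d(u,v)\le r$.
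\end{itemize}
If there is none, we say that $A$ \emph{$r$-spans} $(y,n)$, or just \emph{spans} it when $r$ is fixed.
\end{definition}

For $T=\R$, this says that $A$ contains an $r$-path from below $y-n$ to above $y+n$. Spanning sets are nonempty, and their supersets are spanning. By (T1),
\begin{equation}\label{eq:mono}
\text{if $A$ spans $(y,n')$ and $n'\ge n+d(y,z)$, then $A$ spans $(z,n)$.}
\end{equation}
Spanning is also a local property.

\begin{lemma}\label{lem:patch}
Fix $r$. For every $n$ there is $\hat n\ge n$ such that every $A$ that spans $(y,\hat n)$ contains an $r$-connected set $C$ that spans $(y,n)$ and satisfies $f(C)\subset B_{\hat n}(y)$.
\end{lemma}

We call such a $C$ a \emph{patch} for $(y,n)$. Its diameter is at most $\Delta(r,2\hat n)$.

\begin{proof}
Replacing $f$ by $y^{-1}f$, we may assume $y=1$. Use \eqref{eq:a} with $\delta=\rho(r)$, and put $\hat n=a_c$. Suppose every $r$-component of $A'=A\cap f^{-1}(B_{\hat n}(1))$ has an $(r,n)$-labeling at $1$. Together, these form an $(r,n)$-labeling of $A'$. Since $T_c=\{1\}$, the image of each $u\in A\setminus A'$ has a default label, which we give to $u$. By (D), the result is an $(r,\hat n)$-labeling of $A$ at $1$, a contradiction.
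\end{proof}

\subsection{Lowering the dimension}

We need a gluing lemma for colorings, related to the saturated unions of Bell and Dranishnikov \cite{BD}.

\begin{lemma}\label{lem:glue}
Let a metric space with finite balls be the disjoint union of $M$ and $E$. Let $k\ge0$ and $R\ge\max(1,4k)r$. Suppose that $E$ is $(k,R,D)$-colorable and that each $R$-component of $M$ is $(k+1,D+2r,D')$-colorable. Then $M\cup E$ is $(k+1,r,D'+2D+2r)$-colorable.
\end{lemma}

\begin{proof}
We may assume $M\ne\emptyset$. Use colors $0,\ldots,k$ on the $R$-components of $M$ and colors $1,\ldots,k$ on $E$. Then, for each $i$, recolor with $0$ every $u\in E$ of color $i$ for which
\[ d(u,M)\in I_i=\big((2i-1)r,\,2ir\big]. \]
Let $C$ be a monochromatic $r$-connected set in the new coloring. Along $C$, the function $d(\cdot,M)$ moves in steps of size at most $r$.

Suppose $C$ has color $0$. The sets $\{0\},I_1,\ldots,I_k$ are more than $r$ apart. So $C$ lies either in $M$ or in a single old color class of $E$, and its diameter is at most $D'$ or $D$, respectively.

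Suppose $C$ has color $i\ge1$. If it misses $M$, its diameter is at most $D$. Otherwise $d(\cdot,M)\le(2i-1)r$ on all of $C$, because this function cannot jump over $I_i$. Assign to each point of $C$ a nearest point of $M$. Points within distance $r$ are assigned points within distance $(4i-1)r\le R$, so $C\cap M$ lies in one $R$-component of $M$. Each $r$-component of $C\setminus M$ has diameter at most $D$ and comes within $r$ of $C\cap M$. Hence $C\cap M$ is $(D+2r)$-connected, and so has diameter at most $D'$. All of $C$ is within $D+r$ of it.
\end{proof}

\begin{proposition}\label{prop:drop}
For all $r$ and $n$ there is $D$ with the following property. If a space $A$ over $T$ has a $((4c)^cr,n)$-labeling at every $y\in T$, then $A$ is $(c,r,D)$-colorable.
\end{proposition}

\begin{proof}
We trade pairs of labels for colors, one at a time. For $0\le j\le c$, a \emph{$j$-stage at $y$ with parameters $(r,n,D)$} consists of
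\begin{itemize}
\item a $(c-j,r,D)$-colorable set $E\subset A$ with $f(E)\subset N_n(yT_j)$, called the \emph{remainder}, and
\item an $(r,n)$-labeling of $A\setminus E$ at $y$ that uses only labels $\ell$ with $|\ell|\le j$.
\end{itemize}
A labeling is a $c$-stage, and a $0$-stage is a coloring of $A$ with $c$ colors. It therefore suffices to prove the following claim for $1\le j\le c$ and $R=4cr$.

\emph{If $A$ has a $j$-stage with parameters $(R,n,D)$ at every point of $T$, then it has a $(j-1)$-stage with parameters $(r,n^*,D^*)$ at every point of $T$, where $n^*$ and $D^*$ do not depend on $A$ or on the point.}

We construct the new stage at $y=1$; the general case follows by replacing $f$ with $y^{-1}f$. Use \eqref{eq:a} with $\delta=\rho(R)$. Choose $g\in T_{j-1}$ with $\chi_j(g)$ larger than the maximum of $|\chi_j|$ on $T_{j-1}\cap B_{2a_j+\delta}(1)$. Then the \emph{walls}
\[ W_k=N_{a_j}(g^kT_j),\qquad k\in\Z, \]
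are pairwise more than $\delta$ apart. Fix a $j$-stage at each $g^k$. If $f(u)\in W_k$, let $u$ keep its label, or its membership in the remainder, from the stage at $g^k$. If $f(u)$ is in no wall, then in particular $f(u)\notin W_0$. So $f(u)$ has a default label $\ell$ with $|\ell|\le j$, and we give this label to $u$. Let $E$ be the set of unlabeled points and $M$ the set of points labeled $\pm j$. The new remainder will be $M\cup E$.

Consider first the labels $\ell$ with $|\ell|<j$. For these, $g^kP_\ell=P_\ell$, because $g\in T_{j-1}\subset T_{|\ell|}$. So a point over a wall with label $\ell$ has its image in $N_n(P_\ell)$. Two points within distance $R$ that both lie over walls lie over the same wall, and so do not have opposite labels. If one of them lies over no wall, opposite labels $\pm\ell$ are excluded by (D). Thus we have an $(r,a_j)$-labeling of $A\setminus(M\cup E)$ at $1$.

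Next, $f(E)\subset N_{a_j}(T_{j-1})$, and $E$ is $(c-j,R,D)$-colorable because the walls are more than $\delta$ apart. Also $f(M)\subset N_a(T_{j-1})$, where $a=a_{j-1}$. It remains to color $M\cup E$.

For $u\in M$ and $k\in\Z$, choose $\epsilon_k(u)\in\{j,-j\}$ with
\[ f(u)\in N_a(g^kP_{\epsilon_k(u)}), \]
taking $\epsilon_k(u)$ to be the label of $u$ when $f(u)\in W_k$. This is possible since $T_{j-1}=g^kP_j\cup g^kP_{-j}$ and $n\le a$. Suppose $u,v\in M$ are within distance $R$ and $\epsilon_k(u)\ne\epsilon_k(v)$. Then both images lie in $N_{a+\delta}(g^kP_j)\cap N_{a+\delta}(g^kP_{-j})$, which is contained in $W_k$ by (T2). So $u$ and $v$ have opposite labels in the stage at $g^k$, which is impossible. Hence each $\epsilon_k$ is constant on each $R$-component $C$ of $M$.

Since $\chi_j$ is bounded on bounded subsets of $T_{j-1}$, we have $\epsilon_k(C)=j$ for very negative $k$ and $\epsilon_k(C)=-j$ for very positive $k$. Pick $k$ with $\epsilon_k(C)=j$ and $\epsilon_{k+1}(C)=-j$. By (T1) and (T2),
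\[ f(C)\subset N_a(g^kP_j)\cap N_a(g^{k+1}P_{-j})\subset g^kN_b(T_j),\qquad b=(a+d(1,g))^+. \]
By Lemma~\ref{lem:pull}, $C$ is $(c-j+1,D+2r,D')$-colorable, with $D'$ independent of $C$ and $A$. By Lemma~\ref{lem:glue}, $M\cup E$ is $(c-j+1,r,D'+2D+2r)$-colorable. This proves the claim, with $n^*=a_j$.
\end{proof}

\subsection{Sections}

\begin{proposition}\label{prop:section}
Fix $r$, and let $\F$ be a family of spaces over $T$ such that
\begin{itemize}
\item[(i)] for every $n$, some $S\in\F$ spans some $(y,n)$, and
\item[(ii)] there are $n_1,m_1$ such that no $S\in\F$ contains $m_1$ disjoint sets spanning the same $(y,n_1)$.
\end{itemize}
Then there are $n_0$ and $K$ with the following property. For every $N$ there are $S\in\F$, $y\in T$ and $s:B_N(y)\to S$ such that for all $z,z'\in B_N(y)$,
\begin{itemize}
\item[(S1)] $d(f(s(z)),z)\le K$,
\item[(S2)] $d(s(z),s(z'))\le Kd(z,z')+K$, and
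\item[(S3)] every subset of $B_N(s(y))$ that spans $(z,n_0)$ meets $B_K(s(z))$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $m$ be the largest integer such that, for all $n$ and $L$, some $S\in\F$ contains $m$ sets that are pairwise more than $L$ apart and span a common $(y,n)$. By (i) and (ii), $1\le m<m_1$. Choose $n_0,L_0$ for which there are never $m+1$ such sets. Put $n_2=n_0+1$ and $D=\Delta(r,2\hat n_2)$.

Given $N$, take $A_1,\ldots,A_m\subset S\in\F$ that are pairwise more than $L_0+N$ apart and span $(y,2N+\hat n_2)$. Let $z\in B_{2N}(y)$. By \eqref{eq:mono}, every $A_i$ spans $(z,\hat n_2)$, and hence $(z,n_0)$. Choose a patch $C_z\subset A_1$ for $(z,n_2)$, and a point $s(z)\in C_z$. This gives (S1), and $C_z$ has diameter at most $D$.

Suppose $C\subset N_N(A_1)$ spans $(z,n_0)$. The $m+1$ sets $C,C_z,A_2,\ldots,A_m$ all span $(z,n_0)$, and all pairs other than $C,C_z$ are more than $L_0$ apart. So $C$ comes within $L_0$ of $C_z$, and thus within $L_0+D$ of $s(z)$. This gives (S3).

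If $z,z'\in B_{2N}(y)$ and $d(z,z')\le1$, then $C_{z'}$ spans $(z,n_0)$ by \eqref{eq:mono}. The previous paragraph gives $d(s(z),s(z'))\le L_0+2D$. A geodesic between two points of $B_N(y)$ stays in $B_{2N}(y)$, so (S2) follows.
\end{proof}

\begin{remark}\label{rem:hyp}
By Proposition~\ref{prop:drop}, condition (i) holds for some $r$, unless for every $r$ there is $D$ such that all members of $\F$ are $(c,r,D)$-colorable. Condition (ii) holds for every $r$ if $\F$ consists of one space and $f$ is regular. Indeed, by Lemma~\ref{lem:patch} every set spanning $(y,\hat0)$ meets $f^{-1}(B_{\hat0}(y))$, whose size is bounded independently of $y$.
\end{remark}

\section{The main theorem}

We now add repetitivity, which is assumed of the space only and not of the map.

\begin{proposition}\label{prop:good}
Let $S$ be repetitive with $\asdim S\ge c$, and let $f:S\to T$ be regular. Then there is $K$ such that for every $t$, some ball $B\subset S$ of radius $t$ satisfies:
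\begin{itemize}
\item[(a)] $d(u,v)\le Kd(f(u),f(v))+K$ for all $u,v\in B$;
\item[(b)] for all $u\in B$ and $z\in B_t(f(u))$, there is $v\in S$ with $d(f(v),z)\le K$ and $d(u,v)\le Kd(f(u),z)+K$.
\end{itemize}
\end{proposition}

\begin{proof}
We claim that for some $r$ the following holds: for every $n$ there is $h$ such that each $h$-ball of $S$ $r$-spans some $(y,n)$. Suppose not. Then for every $r$ there is $n$ such that some arbitrarily large balls of $S$ have a $((4c)^cr,n)$-labeling at every $y$. By Proposition~\ref{prop:drop}, these balls are $(c,r,D)$-colorable for a single $D$. By repetitivity they contain isometric copies of all finite subsets of $S$. So $\asdim S\le c-1$, a contradiction.

Fix this $r$. By Remark~\ref{rem:hyp}, Proposition~\ref{prop:section} applies to $\{S\}$, with constants $n_0$ and $K_0$. Let $h$ be given by the claim for $\hat n_0$, and put $b=\rho(h)+\hat n_0$. Given $t$, take $s:B_N(y)\to S$ with $N=t+h+\rho(t)+K_0+b$, and let $B=B_t(s(y))$.

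Let $u\in B$, so that $d(f(u),y)\le\rho(t)+K_0$. The ball $B_h(u)$ contains a patch for some $(z,n_0)$, and then $d(f(u),z)\le b$. Thus $z\in B_N(y)$ and the patch lies in $B_N(s(y))$. By (S3), $d(u,s(z))\le h+K_0$, and by (S2),
\[ d(u,s(f(u)))\le h+K_0b+2K_0. \]
This bound does not depend on $t$. Together with (S2) it gives (a). Together with (S1) and (S2) it gives (b), where for $z\in B_t(f(u))\subset B_N(y)$ we take $v=s(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A membrane has asymptotic dimension $c$, so the two cases exclude each other. Suppose $\sdim X\ge c$, and let $S$ be the support of a nonzero $x\in X$. It is repetitive, and $f=\kappa\circ\pi$ is regular on it by Lemma~\ref{lem:uniform}. So Proposition~\ref{prop:good} applies. Since $\kappa$ is a quasi-isometry, its conclusion also holds for $\pi$ and $Q$ in place of $f$ and $T$, with another constant $K$. Call the resulting balls \emph{good}.

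Let $u,v\in S$ and $q\in Q$. Take $t\ge d(u,v)+Kd(\pi(u),q)+K$. By (R), there is $g\in G$ such that $gS$ and $S$ agree on the $t$-ball of $G$ around $gu$, and such that $S$ meets this ball inside a good ball whose radius is as large as we like. By (a) for $gu$ and $gv$, and left-invariance,
\[ d(u,v)\le Kd(\pi(u),\pi(v))+K. \]
By (b) for $gu$ and $\pi(g)q$, there is $w\in S$ with $d(gu,w)\le t$ and $d(\pi(w),\pi(g)q)\le K$. Then $g^{-1}w\in S$ and $d(\pi(g^{-1}w),q)\le K$. As $\pi$ is Lipschitz, $S$ is a membrane.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Zd}]
Apply Theorem~\ref{thm:main} to the orthogonal projection $\pi:\Z^d\to V^\perp$, and use Lemma~\ref{lem:zero} when $\sdim X=0$. The cases are exclusive by dimension, and because a cluster fractal has infinite support.

Suppose $S$ is a membrane. Choose one point of $S$ over each point of a maximal $1$-separated subset of $\pi(S)$. The chosen points form the graph of a Lipschitz map, which extends coordinatewise to a Lipschitz map $V^\perp\to V$. Its graph is at finite Hausdorff distance from $S$.

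If moreover $c=1$, Lemma~\ref{lem:highway} gives a highway, with path $p$. Then $\pi\circ p$ is a quasi-isometry from $\Z$ to $V^\perp\cong\R$. For large $m$, the differences $\pi(p(i+m))-\pi(p(i))$ are too large to change sign between consecutive $i$. So $p$ or its reversal is ascending in the sense of \cite{Salo}.
\end{proof}

\begin{remark}
Like highways, membranes are guided by uniformly recurrent data. Let $\pi:\Z^d\to\Z^c$ be a coordinate projection, and let $x$ be a nonzero configuration in the fourth case of Theorem~\ref{thm:Zd}. Fix a large $K$, and let $s(z)$ be the lexicographically first nonzero cell over $z+[-K,K]^c$. At $z\in\Z^c$, record $\pi(s(z))-z$, the differences $s(z+e_i)-s(z)$, and the pattern of $x$ in a large fixed ball around $s(z)$. This is a configuration on $\Z^c$ over a finite alphabet, and it determines $x$ up to translation. Each finite part of it is determined by a finite pattern of $x$, so it is uniformly recurrent by (R).
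\end{remark}

When the map is not a homomorphism, we still obtain the following.

\begin{theorem}\label{thm:geom}
Let $Q$ be of Lie type, and let $S$ be a repetitive metric space with a regular map to $Q$. Then either $\asdim S<\asdim Q$, or $S$ is coarsely equivalent to $Q$.
\end{theorem}

\begin{proof}
Composing with $\kappa$ gives a regular map $f:S\to T$. Suppose $\asdim S\ge c$, and fix $u_*\in S$. By repetitivity, for each integer $t$ there is an isometry $\iota_t$ from $B_t(u_*)$ onto a ball $B_t(u_t)$, with $\iota_t(u_*)=u_t$, whose image lies in one of the balls of Proposition~\ref{prop:good} of radius at least $t$. Put $f_t(u)=f(u_t)^{-1}f(\iota_t(u))$.

These maps are controlled by $\rho$ and send $u_*$ to $1$. Since $S$ is countable and $T$ is proper, a subsequence converges pointwise to a controlled map $f_\infty:S\to T$, which satisfies (a) on all of $S$. Given $z\in T$, by (b) we have $d(f_t(v),z)\le K$ for all large $t$, for some $v$ in the finite ball $B_{Kd(1,z)+K}(u_*)$. Hence $z$ is within $K$ of the image of $f_\infty$, and $f_\infty$ is a coarse equivalence.
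\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
If a nonempty support has a regular map to $\Z$, apply Theorem~\ref{thm:geom} with $Q=\Z$, and then Lemma~\ref{lem:zero} or Lemma~\ref{lem:highway}.

Conversely, for a finite point take a constant map, and for a highway take $u\mapsto\min p^{-1}(u)$. For a cluster fractal, linearly order the cells of each $r_1$-cluster, and for every $i$, linearly order the $r_i$-clusters inside each $r_{i+1}$-cluster. Any two cells of the support lie in a common cluster. So we get a linear order on the support in which every cluster is a finite interval. This order is isomorphic to an interval of $\Z$. The isomorphism is injective, and it is controlled because the $r_i$-clusters have bounded size for each $i$.
\end{proof}

Without almost minimality, sparseness need not be uniform, so condition (ii) of Proposition~\ref{prop:section} takes more work.

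\begin{proof}[Proof of Theorem~\ref{thm:extract}]
Let $\Y_0$ be the family of all subsets of supports. By Lemma~\ref{lem:light}, its members are spaces over $T$ through $f=\kappa\circ\pi$, with common $\rho$ and $\Delta$. Lemma~\ref{lem:pull} with $Z=T$ gives $\sdim X\le c$, and a membrane in a support forces equality.

Suppose $\sdim X=c$. By Remark~\ref{rem:hyp}, $\Y_0$ satisfies (i) for some $r$, which we fix. Call a subfamily \emph{admissible} if it is closed, translation-invariant and closed under taking subsets, and satisfies (i). Then $\Y_0$ is admissible. So is the intersection of any chain of admissible families. Indeed, for each $n$, every family in the chain contains a patch for some $(y,n)$. Such patches have bounded diameter, so they fall into finitely many translation classes, and one of these classes lies in all the families. By Zorn's lemma there is a minimal admissible family $\Y$.

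Take $W$ from Lemma~\ref{lem:marker} for $\Y$. The members of $\Y$ containing no translate of $W$ form a proper subfamily that is closed, translation-invariant and closed under subsets. By minimality it fails (i). So for some $n$, every member of $\Y$ that spans some $(y,n)$ contains a translate of $W$. By Lemma~\ref{lem:patch}, every member spanning $(y,\hat n)$ then contains some $gW$ with $f(g)\in B_{\hat n}(y)$. By the choice of $W$, this gives (ii).

Apply Proposition~\ref{prop:section} to $\Y$. For each $N$, the set $A_N=s(y)^{-1}s(B_N(y))$ belongs to $\Y$ and contains $1$. By (S1), (S2) and the fact that $\kappa$ is a quasi-isometry, there is $K'$ independent of $N$ such that
\begin{itemize}
\item $d(u,v)\le K'd(\pi(u),\pi(v))+K'$ for all $u,v\in A_N$, and
\item each fixed $q\in Q$ is within $K'$ of $\pi(A_N)$ for all large $N$.
\end{itemize}
By the first property with $v=1$, the points of $A_N$ that witness the second lie in a finite set depending only on $q$. So any limit point of the sets $A_N$ is a membrane, and it belongs to $\Y_0$.
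\end{proof}

\section{Corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:SFT}]
Let $\pi$ be the projection to $V^\perp$, where $V$ is the given subspace. Since $V\ne0$, some bounded set has infinite preimage, and Lemma~\ref{lem:exists} gives almost minimal subsystems. Let $Y$ be one, and let $r\ge1$ bound the diameters of the forbidden patterns of $X$.

If $\sdim Y=0$, then an $r$-cluster of a configuration of $Y$, extended by zeros, is a finite point $x\in X$. If $\sdim Y=c$, take $x\in Y$ whose support is a membrane. In both cases, $S=\supp x$ satisfies $d(u,v)\le Kd(\pi(u),\pi(v))+K$ for some $K$.

Choose $h_1,h_2,\ldots\in\Z^d$ with bounded projections and with all pairwise distances very large. If $u,v\in S$ and $d(h_k+u,h_l+v)\le r$, then $d(\pi(u),\pi(v))$ is bounded, hence so is $d(u,v)$, and hence so is $d(h_k,h_l)$. This forces $k=l$. So the sets $h_k+S$ are pairwise more than $r$ apart, and superimposing the corresponding translates of $x$ gives a configuration of $X$. It has infinitely many nonzero cells with bounded projection, a contradiction.
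\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Both properties are invariant under quasi-isometry, so let $Q=T$. If a bounded neighborhood of $A$ contains arbitrarily large balls, then it contains a translate of every finite subset of $T$, and $\asdim A=c$. (This direction is in \cite{BCL}.) Conversely, let $\asdim A=c$, and let $S$ be a maximal $1$-separated subset of $A$. The inclusion $S\to T$ is regular and $\asdim S=c$. By Remark~\ref{rem:hyp}, Proposition~\ref{prop:section} applies to $\{S\}$. By (S1), $N_K(A)$ contains arbitrarily large balls.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
The vertex set of $\Gamma$ is repetitive, so by Theorem~\ref{thm:geom} it is coarsely equivalent to $Q$. Both spaces are quasi-isometric to geodesic spaces, so a coarse equivalence between them is a quasi-isometry.
\end{proof}

\section{Examples}\label{sec:ex}

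\begin{example}
Let $1\le c<d$ and $V=\{0\}^c\times\R^{d-c}$. All cases of Theorem~\ref{thm:Zd} occur, with all the permitted dimensions. The characteristic functions of $\{0\}^d$ and $\Z^c\times\{0\}^{d-c}$ generate examples of the first and last cases. Let $C\subset\Z$ be the set of sums of distinct powers of $3$, including the empty sum. Its characteristic function is a cluster fractal. For $0\le e\le c-1$, the characteristic function of $\Z^e\times C\times\{0\}^{d-e-1}$ generates an almost minimal subshift that is sparse along $V$ and has $\sdim X=e$.
\end{example}

\begin{example}
Some hypothesis on $Q$ is needed in Theorem~\ref{thm:main}. Let $Q$ be free on $a,b$, and let $\pi:Q\times\Z\to Q$ be the projection. The characteristic function of $\langle a\rangle\times\{0\}$ generates an almost minimal $\pi$-sparse subshift $X$. It has $\sdim X=1=\asdim Q$, but no support is a membrane.
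\end{example}

Our last construction shows that the trichotomy fails over every quotient that is not virtually cyclic.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Put $Q=G/H$. If $Q$ is finite, a sparse trace forces all supports to be finite. If $Q$ is infinite and virtually cyclic, it is quasi-isometric to $\Z$, and Lemma~\ref{lem:uniform} and Theorem~\ref{thm:iff} apply.

Suppose $Q$ is not virtually cyclic. A finitely generated group of at most linear growth is virtually cyclic \cite{Jus}, so $|B_R(1)|/R$ is unbounded in $Q$. Consider the Cayley graph of $Q$ for the images of the generators of $G$. We construct spanning forests $F_0\subset F_1\subset\cdots$ of this graph and integers $D_k\ge1$ such that each component of $F_k$ is finite, has diameter at most $D_k$ as a tree, and has at least $kD_k$ vertices. Let $F_0$ have no edges, and let $D_0=1$.

Given $F_k$, contract its components to get a connected locally finite graph. In that graph, choose a maximal set of \emph{roots} with pairwise distances greater than $2R$. Join every other vertex to a neighbor that is closer to the set of roots. Each resulting tree has radius at most $2R$ and contains the $R$-ball around its root. Realize each new edge by one edge of the Cayley graph, and add these edges to $F_k$ to get $F_{k+1}$. Its components have diameter at most $D_{k+1}=(4R+1)(D_k+1)$, and each contains an $R$-ball of $Q$. For a suitable $R$, such a ball has at least $(k+1)D_{k+1}$ elements.

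The component of $1$ in $\bigcup_kF_k$ is a tree. Lift it edge by edge to the Cayley graph of $G$, and let $S$ be the vertex set of the lift. Then $S$ meets each coset of $H$ at most once. Moreover, for every $k$ and $u\in S$, at least $kD_k$ points can be reached from $u$ by at most $D_k$ unit steps inside $S$. Both properties pass to all supports in the orbit closure of the characteristic function of $S$. As $H$ is infinite, Lemma~\ref{lem:exists} gives an almost minimal subsystem $X$, and its $H$-trace is sparse.

Nonempty supports in $X$ have infinite $1$-components, so $X$ contains no nonzero finite point and no cluster fractal. For a highway with path $p$, there is $m$ such that $d(p(i),p(j))\le1$ implies $|i-j|\le m$. So at most $2mD_k+1$ points can be reached in $D_k$ unit steps, which is less than $kD_k$ for large $k$. Hence $X$ contains no highway either.
\end{proof}

\begin{thebibliography}{99}

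\bibitem{BCL} T.~Banakh, O.~Chervak and N.~Lyaskovska. Asymptotic dimension and small subsets in locally compact topological groups. arXiv:1210.6747.

\bibitem{BD} G.~Bell and A.~Dranishnikov. On asymptotic dimension of groups. \emph{Algebr. Geom. Topol.} 1 (2001), 57--71.

\bibitem{BST} I.~Benjamini, O.~Schramm and \'A.~Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6 (2012), 639--658.

\bibitem{BK} M.~Bonk and B.~Kleiner. Rigidity for quasi-M\"obius group actions. \emph{J. Differential Geom.} 61 (2002), 81--106.

\bibitem{CG} G.~Carlsson and B.~Goldfarb. On homological coherence of discrete groups. \emph{J. Algebra} 276 (2004), 502--514.

\bibitem{Cor} Y.~Cornulier. Dimension of asymptotic cones of Lie groups. \emph{J. Topol.} 1 (2008), 342--361.

\bibitem{Gale} D.~Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly} 86 (1979), 818--827.

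\bibitem{HP} J.~Higes and I.~Peng. Assouad--Nagata dimension of connected Lie groups. arXiv:0910.4569.

\bibitem{Jus} J.~Justin. Groupes et semi-groupes \`a croissance lin\'eaire. \emph{C. R. Acad. Sci. Paris S\'er. A} 273 (1971), 212--214.

\bibitem{MMS} J.~M.~Mackay, J.~P.~MacManus and D.~Spriano. Almost planar finitely presented groups. arXiv:2605.03040.

\bibitem{PS} R.~Pavlov and M.~Schraudner. Classification of sofic projective subdynamics of multidimensional shifts of finite type. \emph{Trans. Amer. Math. Soc.} 367 (2015), 3371--3421.

\bibitem{Rag} M.~S.~Raghunathan. \emph{Discrete Subgroups of Lie Groups}. Springer, 1972.

\bibitem{Salo} V.~Salo. Subshifts with sparse traces. arXiv:1605.09623.

\bibitem{ST} V.~Salo and I.~T\"orm\"a. A three-dimensional SFT with sparse columns. arXiv:2512.10499.

\end{thebibliography}

\end{document}
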